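# Real-time determination of an extended earthquake rupture from prompt gravity signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the elasto-gravitational equations of a heterogeneous, rotating, self-gravitating Earth, driven by slip on a fault of finite size. We prove that the gravity perturbation recorded in an exterior ball up to any time $T$ determines the slip on the whole fault up to the same time $T$. The slip is an arbitrary distribution in space and time. Either its direction is prescribed, or the fault has no umbilic points and lies in an isotropic region. The fault is analytic, and the coefficients are analytic near it and bounded measurable elsewhere. For a rupture with constant rake and self-similar onset in an isotropic region, the record also determines the fault surface. We deduce that finitely many sensors can track the seismic moment with arbitrarily small delay and relative error.

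**Keywords:** inverse source problems, elastic dislocations, self-gravitation, earthquake early warning.

**Mathematics Subject Classification:** 35R30, 35Q86, 35A20, 74B05.

## 1 Introduction

### 1.1 Definition of the problem

We ask how much of an ongoing rupture can be recovered from the gravity perturbation it has produced so far. The Earth occupies a bounded domain $\Omega\subset\mathbb R^3$. Its displacement $u$ and the perturbation $S$ of its gravitational potential satisfy [7, 8]

$$
\begin{cases}
\rho\,(u_{tt}+2\omega\times u_t+Hu+\nabla S)-\operatorname{div}(\mathbb A\nabla u)=f&\text{in }\Omega\times\mathbb R,\\
(\mathbb A\nabla u)\nu=0&\text{on }\partial\Omega\times\mathbb R,\\
\Delta S=-\gamma\operatorname{div}(\rho u)&\text{in }\mathbb R^3\times\mathbb R,\\
S\to0&\text{as }|x|\to\infty,\\
u=0,\quad S=0&\text{for }t<0.
\end{cases}\tag{1}
$$

Here $\rho$ is the density, $\omega$ the angular velocity, $H$ the Hessian of the reference geopotential, $\mathbb A$ the prestressed elasticity tensor, $\nu$ the outer normal, and $\gamma$ is $4\pi$ times Newton's constant. The fields $u$ and $\rho u$ are extended by zero outside $\Omega$. The nonlocal term $\rho\nabla S$ is the self-gravitation.

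The source is a slip $b(y,t)$ tangent to a fault $\Sigma$ with unit normal $n$. If $\mathbb C$ is the stiffness tensor, the equivalent body force is

$$
f=-\operatorname{div}\big(\mathbb C(b\otimes n)\,\delta_\Sigma\big).\tag{2}
$$

We observe $\nabla S$ in a small ball outside the Earth for $t<T$. We want to find $b$ for $t<T$ and, if possible, $\Sigma$. The data and the unknown cover the same time interval, so no time is allowed for waves to travel.

### 1.2 Context

An earthquake redistributes mass and changes the gravity field before any seismic wave arrives. Harms et al. [10] computed this signal for a point source in a homogeneous space, and Vallée et al. [21] observed it for the 2011 Tohoku earthquake. Licciardi et al. [16] trained a neural network to follow the growth of large earthquakes from such signals in real time. These events are extended sources, whose ruptures spread for minutes over hundreds of kilometres.

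The closest mathematical work is that of Baldassari, de Hoop, Francini and Vessella [2]. They proved that an arbitrarily short gravity record determines, with Lipschitz stability, the centre and moment tensor of a time-independent source with known radial profile. Their body is homogeneous and isotropic, and they left self-gravitation open. For a self-gravitating acoustic model, the recovery of coefficients is studied in [5].

Extended faults have been treated with elastic data. A static displacement can determine the fault and the final slip [1, 20]. De Hoop, Lassas, Lu and Oksanen [9] recover the time-dependent slip on a known fault from a sufficiently long seismic record. A waiting time is unavoidable in that model, since waves have finite speed. We know of no earlier theorem recovering an extended rupture without one.

### 1.3 Contribution and organization of the paper

We prove that prompt gravity determines the slip history with no delay (Theorem 3.1), that it determines an unknown curved fault (Theorem 3.2), and that it tracks the seismic moment (Corollary 3.1).

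As in [2], we test the equation of motion against gradients of harmonic functions. For an extended source this alone is not enough. The unknown is infinite-dimensional and harmonic continuation is exponentially unstable, so the terms produced by heterogeneity and self-gravitation cannot be absorbed by Gronwall's inequality. We use two further tools:

- A strong minimum principle for the first arrival time of $(u,S)$. It carries the data through the rough part of the Earth. The Laplace transform with a large real parameter is used as in [12], and the passage to elliptic Carleman estimates is in the spirit of [17].
- Solutions of the adjoint system with prescribed traction on the fault and exponentially small errors. They are built from analytic symbols [6, 18] and complex null phases of the kind used in [14].

Section 2 treats the direct problem. Section 3 states and proves the main results, and Section 4 discusses their limits. The weighted estimates are proved in Appendix A.

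### 1.4 Notation

The dot product of vectors or matrices is bilinear, also for complex entries. We write $(\nabla u)_{ij}=\partial_ju_i$, and $w_{\tan}$ is the part of $w$ tangent to $\Sigma$. Norms without a subscript are $L^2$ norms or operator norms. The ball of centre $a$ and radius $\ell$ is $B_\ell(a)$.

The Laplace transform $\hat w(s)=\int e^{-st}w(t)\,dt$ is used for large real $s$. We write

$$A(s)\preceq e^{-as}\quad\text{if}\quad \limsup_{s\to+\infty}s^{-1}\log|A(s)|\le-a .$$

## 2 The direct problem

We make two assumptions on the Earth model, which is known throughout.

**(H1)** The domain $\Omega$ is Lipschitz. The coefficients $\rho,H,\mathbb A$ are real, bounded and measurable, $\rho\ge\rho_0>0$, and $H,\mathbb A$ are symmetric operators. For some $c,C>0$,
$$\int_\Omega\mathbb A\nabla w\cdot\nabla w\ge c\|w\|_{H^1}^2-C\|w\|^2\qquad\text{for all }w\in H^1(\Omega;\mathbb R^3).$$

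**(H2)** In an open set $U\subset\Omega$, the coefficients $\rho,H,\mathbb A,\mathbb C$ are real analytic. There $C_{ijkl}=C_{jikl}=C_{klij}$, and $\mathbb C$ is positive definite on symmetric matrices.

The medium is *isotropic in $U$* if, with $p_0$ the hydrostatic pressure,
$$\mathbb CF=\lambda(\operatorname{tr}F)I+\mu(F+F^\top),\qquad \mathbb AF=\mathbb CF-p_0\big((\operatorname{tr}F)I-F^\top\big)\quad\text{in }U.$$

A *fault* is an embedded real analytic surface $\Sigma\subset U$ diffeomorphic to $\mathbb R^2$. A *slip* is a real tangential distribution $b$ on $\Sigma\times\mathbb R$, supported in $K\times[0,\infty)$ for some compact $K\subset\Sigma$. Formula (2) means
$$\langle f,v\rangle=\langle b,(\mathbb C\nabla v)n\rangle .$$
If $z$ is the signed distance to $\Sigma$, the field $v=zw$ has traction $\mathbb C(w\otimes n)n$ on $\Sigma$. This depends invertibly on $w$, so $\operatorname{supp}f=\operatorname{supp}b$.

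The problem is causal and only bounded time intervals matter. We therefore cut off $b$ at late times and assume that it has compact support.

### 2.1 Existence, uniqueness, and regularity of solutions

**Theorem 2.1.** *Let $K\subset U$ be compact, let $U'\Subset U$ be a neighbourhood of $K$, and let $f$ be a distribution with compact support in $K\times[0,\infty)$. Then (1) has a unique solution of the form $u=\partial_t^N(u_0+u_1)$, for some $N$, where*

- *$u_0\in C(\mathbb R;H^{-N}(\mathbb R^3))$ has spatial support in $U'$, and $u_1\in C(\mathbb R;H^1(\Omega))$;*
- *both vanish for $t<0$ and grow at most exponentially.*

*The solution is independent of $U'$ and vanishes for $t<t_1$ if $f$ does. For $x\notin\overline\Omega$ and $F\in C_c^\infty(\mathbb R;\mathbb R^3)$, the quantity $\int F(t)\cdot\nabla S(x,t)\,dt$ is continuous in $f$ in every Sobolev norm, for $f$ supported in a fixed compact set.*

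*Proof.* Write the first equation as $(L+Z)u=f$, with $L=-\operatorname{div}(\mathbb A\nabla\,\cdot)$. The map $u\mapsto\nabla S$ is bounded on $L^2$. On distributions compactly supported in $U$ it is pseudodifferential of order zero. By (H1), $L$ is elliptic in $U$. Let $E$ be a parametrix whose kernel is supported close to the diagonal.

After integrating in time, we may assume that $f$ has as many time derivatives as needed, with values in a fixed Sobolev space. Put $f_0=f$ and $f_{j+1}=-\chi_jZEf_j$, where $\chi_j\in C_c^\infty(U')$ equals $1$ near the spatial support of $Ef_j$. Each step gains two space derivatives and costs two time derivatives. For large $J$, the field $u_0=E(f_0+\dots+f_J)$ satisfies
$$f-(L+Z)u_0\in C^1(\mathbb R;L^2(\Omega)).$$
The standard energy method (see [8]) gives a causal, exponentially bounded solution $u_1$ with this right-hand side. Every step is continuous in $f$.

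For uniqueness, mollify the difference of two solutions in time. Repeated use of elliptic regularity for $Lu=-Zu$ in $U$ shows that it has finite energy. Hence it vanishes. ∎

For large $s$ the Laplace transforms satisfy

$$
\rho(s^2\hat u+2s\,\omega\times\hat u+H\hat u+\nabla\hat S)-\operatorname{div}(\mathbb A\nabla\hat u)=\hat f,\qquad
\Delta\hat S+\gamma\operatorname{div}(\rho\hat u)=0,\tag{3}
$$

with the traction-free condition in the weak sense.

Define the *arrival time*
$$\theta(x)=\inf\{t:(x,t)\in\operatorname{supp}(u,S)\}\in[0,\infty].$$
It is lower semicontinuous, and $(x,\theta(x))\in\operatorname{supp}(u,S)$ when $\theta(x)$ is finite.

**Lemma 2.1.** *(i) Let $w$ be a derivative, of any order, of a continuous Hilbert-space-valued function that vanishes for $t\ll0$ and grows at most exponentially. Then $w=0$ on $(-\infty,a)$ if and only if $\|\hat w(s)\|\preceq e^{-as}$.*

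*(ii) Let $w$ be $u$, $S$, or a compactly supported distribution. Suppose it is supported in $\{t\ge\tilde\theta(x)\}$, with $\tilde\theta$ lower semicontinuous. Let $\Phi$ be smooth, with $\tilde\theta-\operatorname{Re}\Phi>a$ on a compact set $\Lambda\subset U$. If $F_s$ is supported in $\Lambda$ and each of its $C^k$ norms grows at most polynomially in $s$, then $\langle\hat w,e^{s\Phi}F_s\rangle\preceq e^{-as}$.*

Part (i) is the classical consequence of the Phragmén–Lindelöf and Paley–Wiener theorems. Part (ii) follows from (i) by a partition of unity, and holds equally for distributions on $\Sigma\times\mathbb R$.

### 2.2 Energy estimates

Fix a ball $B$ in the unbounded component of $\mathbb R^3\setminus\overline\Omega$. The next two statements are proved in Appendix A.

**Proposition 2.1.** *For real $\chi\in C_c^\infty(\mathbb R^3\setminus K)$ and large $s$,*
$$
s\|\chi\hat u\|\le C\big(\|\,|\nabla\chi|\,\hat u\|+s^{-1}\|\chi\nabla\hat S\|\big).\tag{4}
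$$
*The constant $C$ depends only on the Earth model, and the threshold for $s$ depends on $\chi$ only through its support.*

**Corollary 2.1 (strong minimum principle).** *Suppose that $\mathbb R^3\setminus K$ is connected and that $\nabla S=0$ in $B\times(-\infty,T)$. Then $\theta\ge T$ in the unbounded component of $\mathbb R^3\setminus\overline\Omega$. If $t_*<T$ and $\theta\ge t_*$ everywhere, then $\theta>t_*$ in $\mathbb R^3\setminus K$.*

In $U$ we also have Holmgren's theorem ([11, §8.6], [19, §21]): a distribution solution of a square analytic system that vanishes on one side of a noncharacteristic hypersurface vanishes near it.

**Proposition 2.2.** *For each compact $\Lambda\subset U$ there is $\kappa_0>0$ with the following property. Let $x_0\in\Lambda$ with $\theta(x_0)<\infty$. Let $\Theta$ be smooth near $x_0$, with $0<|\nabla\Theta(x_0)|\le\kappa_0$. If $\theta-\Theta$ has a local minimum at $x_0$, then $(x_0,\theta(x_0))\in\operatorname{supp}f$.*

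*Proof.* Near $(x_0,\theta(x_0))$ the solution vanishes below the hypersurface $t=\theta(x_0)+\Theta(x)-\Theta(x_0)$. Up to sign, the determinant of the principal symbol of (1) at its conormal is
$$|\nabla\Theta|^2\det\big(\rho\,\delta_{ik}-A_{ijkl}\,\partial_j\Theta\,\partial_l\Theta\big),$$
which is nonzero for small $\kappa_0$. If $f$ vanished near the point, Holmgren's theorem would exclude the point from $\operatorname{supp}(u,S)$. ∎

## 3 The inverse problem

### 3.1 Statement of the main results

Assume (H1) and (H2). Let $T>0$ be arbitrary, and let $S^{(j)}$ be the potential generated by a slip $b^{(j)}$.

**Theorem 3.1 (slip history).** *Let $b^{(1)},b^{(2)}$ be slips on a fault $\Sigma$. Assume one of the following.*

**(A)** *$b^{(j)}=\beta^{(j)}r$, where the $\beta^{(j)}$ are scalar distributions and $r$ is a given nowhere vanishing analytic tangent field.*

**(B)** *The medium is isotropic in $U$, and $\Sigma$ has no umbilic points.*

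*If $\nabla S^{(1)}=\nabla S^{(2)}$ in $B\times(-\infty,T)$, then $b^{(1)}=b^{(2)}$ on $\Sigma\times(-\infty,T)$.*

Nothing is assumed about the ruptured area, the rupture speed or the time dependence. Case (A) allows any anisotropy and any fault shape, including planes. In case (B) the slip direction is unknown and may vary in space and time.

The geometric hypotheses cannot be dropped. Let $\omega=0$, and let the Earth be invariant under reflection in every plane containing some axis. Take an azimuthal slip, independent of the azimuth, on a surface of revolution about that axis. Each reflection reverses the slip, so $S$ is odd under each of them and vanishes outside the Earth. On a cap of a paraboloid, this shows that one umbilic point destroys (B). On an annular piece of a cylinder, it shows that both cases need the topological assumption on $\Sigma$.

Next we let the fault be unknown. Fix a strike direction $d(x,n)$, that is, a unit vector orthogonal to $n$ and analytic in $(x,n)$ near the points considered. A slip $b=\beta r$ has *constant rake* if
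$$r=\cos a\;d+\sin a\;n\times d$$
for some constant $a$.

For $P\in\Sigma$, let $Y(X)$ be the point of $\Sigma$ near $P$ whose orthogonal projection on the tangent plane is $P+X$. The slip has a *self-similar onset* at $(P,t_0)$ if $\beta$ is locally integrable and there are $c_0>0$, $\sigma\ge0$ such that:

- up to some time later than $t_0$, $\beta(y,t)=0$ unless $|y-P|\le c_0(t-t_0)$;
- as $t\downarrow0$, the function $X\mapsto t^{-\sigma}\beta(Y(tX),t_0+t)$ converges in $L^1(T_P\Sigma)$ to some $\beta_0\ge0$ whose support contains a neighbourhood of $0$.

Kostrov's expanding crack [15] is an example. The condition does not restrict the later evolution.

**Theorem 3.2 (fault and slip).** *Let the medium be isotropic in $U$. For $j=1,2$, let $\Sigma^{(j)}\subset U$ be the graph of an analytic function over a convex open subset of $\{x_3=0\}$, oriented by $n_3>0$. Let $b^{(j)}$ be a slip on $\Sigma^{(j)}$ with constant rake and a self-similar onset before time $T$.*

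*If $\nabla S^{(1)}=\nabla S^{(2)}$ in $B\times(-\infty,T)$, then $\Sigma^{(1)}\cup\Sigma^{(2)}$ is a single analytic graph, and $b^{(1)}=b^{(2)}$ on it for $t<T$.*

The hypocentres, origin times, rake angles and onset profiles are all unknown here. In particular, the data distinguish the fault plane from the auxiliary nodal plane.

Finally, consider case (A) with $|r|=1$. A rupture is *monotone* if $\partial_t\beta$ is a nonnegative measure. Its seismic moment is
$$M(t)=\int_{\Sigma\times[0,t]}\mu_r\,d(\partial_t\beta),\qquad\mu_r=\mathbb C(r\otimes n)\cdot(r\otimes n).$$

**Corollary 3.1 (tracking the moment).** *Let $K\subset\Sigma$ be compact, $0<T'<T$ and $\varepsilon>0$. There are finitely many points $x_j\in B$ and filters $F_j\in C_c^\infty((-\infty,T);\mathbb R^3)$ such that every monotone rupture in $K$ satisfies*
$$M(T')-\varepsilon M(T)\ \le\ \sum_j\int F_j(t)\cdot\nabla S(x_j,t)\,dt\ \le\ (1+\varepsilon)M(T).$$

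The estimator is linear and independent of the rupture. It therefore does not saturate for large events, and its dependence on measurement errors is Lipschitz.

### 3.2 Proof of Theorem 3.1

Let $(u,S)$ be the solution with slip $b=b^{(1)}-b^{(2)}$. Near $\Sigma$ we write $x=y+zn(y)$. Let $\Pi=\nabla_\Sigma n$ be the shape operator. In case (A), put $m=\mathbb C(r\otimes n)$.

Call a unit vector $\eta\in T_y\Sigma$ *visible* if

- $\eta\cdot mn\ne0$, in case (A);
- $\eta$ and $\Pi\eta$ are linearly independent, in case (B).

The main work lies in the following local statement.

**Lemma 3.1.** *Let $\mathcal C$ be a compact set of pairs $(y_0,\eta)$ with $\eta$ visible at $y_0$. There is $\varepsilon_0>0$ with the following property. Let $(y_0,\eta)\in\mathcal C$, $0<\varepsilon\le\varepsilon_0$ and $\kappa>0$. Let $\Theta_0$ be smooth on $\Sigma$, with $\Theta_0(y_0)=0$ and $\nabla_\Sigma\Theta_0(y_0)=\varepsilon\eta$. If*
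$$
\theta(y+zn)\ge t_0+\Theta_0(y)+\kappa|z|\quad\text{near }y_0,\tag{5}
$$
*then $(y_0,t_0)\notin\operatorname{supp}b$.*

We first deduce the theorem from the lemma.

Every Lorentzian metric on $\mathbb R^2$ is stably causal [3, Theorem 3.43], and so admits a smooth function $\varphi$ with timelike gradient [4]. The differential of $\varphi$ annihilates no nonzero timelike or null vector. In case (A), the field $(mn)_{\tan}$ never vanishes, because $r\cdot mn>0$, and we choose a metric for which it is timelike. In case (B), we choose a metric whose null directions are the principal directions. In both cases the Euclidean gradient $\nabla_\Sigma\varphi$ is nonzero and has a visible direction at every point.

Take for $K$ a smooth closed disc in $\Sigma$ containing the spatial support of $b$. Its complement in $\mathbb R^3$ is connected. Suppose that $b$ does not vanish for $t<T$. Then $t_*=\inf\theta<T$. By Corollary 2.1, the infimum is attained, and only in $K$.

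Let $\mathcal N=\{y+zn:y\in K',\ |z|\le z_0\}\subset U$ be a compact tubular neighbourhood of $K$. By lower semicontinuity, $\min_{\partial\mathcal N}\theta>t_*$. For small $\varepsilon,\kappa>0$, the function
$$\theta-\varepsilon\varphi(y)-\kappa|z|$$
therefore attains its minimum over $\mathcal N$ at an interior point $x_0$.

If $z(x_0)\ne0$, then $\varepsilon\varphi+\kappa|z|$ is smooth near $x_0$, with small nonzero gradient. Since $f=0$ there, this contradicts Proposition 2.2. Hence $x_0=y_0\in K'$, and (5) holds with $t_0=\theta(y_0)$ and $\Theta_0=\varepsilon(\varphi-\varphi(y_0))$.

Now $\theta-\varepsilon\varphi$ also has a local minimum at $y_0$. Proposition 2.2 gives $(y_0,t_0)\in\operatorname{supp}b$. For small $\varepsilon$, Lemma 3.1 gives the opposite. This proves the theorem.

*Proof of Lemma 3.1.* Use analytic coordinates $(y_1,y_2,z)$ centred at $y_0$, with $y_1,y_2$ parametrizing $\Sigma$. Choose them, and the Cartesian axes, so that the Jacobian at $y_0$ is the identity.

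**Step 1: Analytic symbols.** Put $\varepsilon_1=\varepsilon_2=\varepsilon^3$ and $\varepsilon_3=\varepsilon^2$, and let $\delta>0$. For $l=0,1$, let $\mathcal X_l$ be the Banach space of formal power series $a=\sum_{k\ge0}a_k(y,z)\hbar^k$ with finite norm

$$
\|a\|_l=\sum_{k,\alpha}\frac{|\partial^\alpha a_k(0)|}{\varepsilon_1^{\alpha_1}\varepsilon_2^{\alpha_2}\varepsilon_3^{\alpha_3}}\,
\frac{\delta^{|\alpha|+k+l}}{(|\alpha|+k+l)!}.\tag{6}
$$

The variable $\hbar$ stands for $1/s$. Shifting indices in (6) gives the following bounds.

- The coordinate derivative $\partial_j:\mathcal X_0\to\mathcal X_1$ has norm at most $\varepsilon_j$.
- The integral $\partial_z^{-1}=\int_0^z:\mathcal X_1\to\mathcal X_0$ has norm $\varepsilon^{-2}$.
- The inclusion $\mathcal X_0\subset\mathcal X_1$ has norm at most $\delta$.
- On each $\mathcal X_l$, we have $\|\hbar\partial_j\|\le\varepsilon_j$ and $\|\hbar\|\le\delta$. Restriction to $z=0$ has norm at most $1$.
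- Multiplication by the $j$-th coordinate has norm at most $\delta/\varepsilon_j$, because $\alpha_j+1\le|\alpha|+k+l+1$.

By the last bound, multiplication by an analytic function differs from multiplication by its value at $y_0$ by an operator whose norm tends to zero with $\delta$.

We write $O(\varepsilon^j)$ for an operator of norm at most $C\varepsilon^j$ for all sufficiently small $\delta$. Here $C$ depends only on the values at $y_0$ of the coefficients, their first derivatives, $r$ and $\Pi$. Thus $C$ is uniform on $\mathcal C$. We fix $\varepsilon$ first and $\delta$ afterwards.

Let $a\in\mathcal X_0$. Since $(|\alpha|+k)!\le2^{|\alpha|+k}|\alpha|!\,k!$, each $a_k$ is holomorphic on the set $\varepsilon_1|y_1|+\varepsilon_2|y_2|+\varepsilon_3|z|<\delta/4$. There it satisfies $|a_k|\le2\|a\|_0(2/\delta)^kk!$. Define
$$a^\flat=\sum_{k\le\delta s/6}a_ks^{-k}.$$
The $k$-th term is at most $2\|a\|_03^{-k}$. Consequently,

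$$
a^\flat=a_0+O(s^{-1}),\qquad(\hbar a)^\flat=s^{-1}a^\flat+O(e^{-\delta s/6}),\tag{7}
$$

with all derivatives, on a neighbourhood of $y_0$ that is independent of $a$.

**Step 2: Solutions of the adjoint system.** The system adjoint to (3) is

$$
\begin{aligned}
\mathcal P_1(v,\psi)&:=\rho(s^2v-2s\,\omega\times v+Hv+\nabla\psi)-\operatorname{div}(\mathbb A\nabla v)=0,\\
\mathcal P_2(v,\psi)&:=\Delta\psi+\gamma\operatorname{div}(\rho v)=0.
\end{aligned}\tag{8}
$$

Let $\Phi_0$ be real analytic on $\Sigma$ near $y_0$, with $\Phi_0(y_0)=0$ and $\nabla_\Sigma\Phi_0(y_0)=\varepsilon\eta$. The Cauchy–Kovalevskaya theorem gives two analytic phases with
$$\nabla\Phi_\pm\cdot\nabla\Phi_\pm=0,\qquad\Phi_\pm|_\Sigma=\Phi_0,\qquad\partial_z\Phi_\pm|_\Sigma=\pm i|\nabla_\Sigma\Phi_0|.$$
Thus $\nabla\Phi_\pm(y_0)=\varepsilon\zeta_\pm$, where $\zeta_\pm=\eta\pm in(y_0)$.

Fix a sign and put
$$\mathcal D=\nabla\Phi+\hbar\nabla,\qquad\mathcal L=2\nabla\Phi\cdot\nabla+\Delta\Phi+\hbar\Delta .$$
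The components of $\mathcal D$ commute, and $\mathcal D\cdot\mathcal D=\hbar\mathcal L$. By Step 1,
$$\mathcal D=\varepsilon\zeta+O(\varepsilon^2)\ \text{ on }\mathcal X_0,\qquad
\mathcal L=\pm2i\varepsilon\,\partial_z+O(\varepsilon^4)\ \text{ from }\mathcal X_0\text{ to }\mathcal X_1 .$$

Consider the problem $\mathcal Lh=F$, $h|_{z=0}=h_0$. Applying $(\pm2i\varepsilon)^{-1}\partial_z^{-1}$ turns it into
$$(1+O(\varepsilon))\,h=h_0+(\pm2i\varepsilon)^{-1}\partial_z^{-1}F .$$
For small $\varepsilon$ it has a unique solution $h=\mathcal Hh_0+\mathcal L^{-1}F$, with $\|\mathcal H\|\le2$. As an operator on $\mathcal X_0$, $\mathcal L^{-1}$ has norm at most $C\delta\varepsilon^{-3}$, which tends to zero with $\delta$. All these operators commute with $\hbar$.

Substituting $v=e^{s\Phi}V$ and $\psi=se^{s\Phi}W$ into (8) gives the formal equations

$$
V=QV-\mathcal DW,\qquad\mathcal LW=-\gamma\hbar\,\mathcal D\cdot(\rho V),\tag{9}
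$$

where
$$QV=\rho^{-1}\mathcal D\cdot(\mathbb A\mathcal DV)+2\hbar\,\omega\times V-\hbar^2HV.$$
Put $RV=QV+\gamma\hbar\,\mathcal D\mathcal L^{-1}\mathcal D\cdot(\rho V)$, so that $R=O(\varepsilon^2)$. For any $z$-independent $h_0\in\mathcal X_0$, a solution of (9) is

$$
h=\mathcal Hh_0,\qquad V=(1-R)^{-1}\mathcal Dh,\qquad W=-h-\gamma\hbar\,\mathcal L^{-1}\mathcal D\cdot(\rho V).\tag{10}
$$

By (7), the functions $v=e^{s\Phi}V^\flat$ and $\psi=se^{s\Phi}W^\flat$ solve (8) up to errors $e^{s\Phi}O(e^{-cs})$. The constant $c>0$ and the neighbourhood of $y_0$ are independent of $h_0$.

In an isotropic medium we need a sharper form of $V$. The matrix $\mathcal D\mathcal Dh$ is symmetric and trace free, so
$$\mathcal D\cdot(\mathbb A\,\mathcal D\mathcal Dh)=\mathcal D\cdot\big((2\mu+p_0)\mathcal D\mathcal Dh\big)=\hbar\,(\mathcal D\mathcal Dh)\nabla(2\mu+p_0).$$
The other terms of $R$ contain an explicit factor $\hbar$. Hence $R\mathcal Dh=\hbar\,O(\varepsilon)h$, and

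$$
V=\mathcal Dh+(1-R)^{-1}R\mathcal Dh=\mathcal Dh+\hbar\,O(\varepsilon)h.\tag{11}
$$

Visibility has not been used so far.

**Step 3: Prescribing the traction.** Write $b=\sum_j\beta_je_j$ near $y_0$. In case (A) there is one term, with $e_1=r$. In case (B), $e_1,e_2$ is an analytic orthonormal tangent frame. We claim that, for any polynomials $g_j(y)$, there are solutions $V_\pm$ of the form (10) with

$$
\sum_\pm e_j\cdot(\mathbb C\,\mathcal D_\pm V_\pm)n=\hbar\,g_j\quad\text{on }z=0.\tag{12}
$$

*Case (A).* Since $\mathcal DV=\varepsilon^2\zeta\otimes\zeta\,h+O(\varepsilon^3)h$, we have

$$
\mathcal M_\pm h_0:=r\cdot(\mathbb C\,\mathcal D_\pm V_\pm)n\big|_{z=0}
=\varepsilon^2\big(\zeta_\pm\cdot m(y_0)\zeta_\pm+O(\varepsilon)\big)h_0.\tag{13}
$$

The imaginary part of $\zeta_\pm\cdot m\zeta_\pm$ is $\pm2\eta\cdot mn\neq0$. So $\mathcal M_\pm$ is invertible on $z$-independent symbols for small $\varepsilon$. Take $h_0^-=0$ and $h_0^+=\mathcal M_+^{-1}(\hbar g_1)$.

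*Case (B).* Consider the map
$$(h_0^+,h_0^-)\mapsto\Big(h^++h^-,\ \varepsilon^{-1}n\cdot(\mathcal D_+h^++\mathcal D_-h^-)\Big)\Big|_{z=0}.$$
It differs by $O(\varepsilon)$ from $(h_0^+,h_0^-)\mapsto(h_0^++h_0^-,\,i(h_0^+-h_0^-))$, so it has a uniformly bounded inverse. Given $z$-independent symbols $p,q$, choose $h_0^\pm$ with image $(p,\varepsilon^{-1}\hbar q)$. For $\delta\le\varepsilon$ we then have $\|h_0^\pm\|_0\le C(\|p\|_0+\|q\|_0)$.

Every smooth function $w$ satisfies $((\nabla^2w)n)_{\tan}=\nabla_\Sigma\partial_zw-\Pi\nabla_\Sigma w$ on $\Sigma$. Conjugating by the phase gives
$$\big((\mathcal D\mathcal Dh)n\big)_{\tan}=\mathcal D_\Sigma(n\cdot\mathcal Dh)-\hbar\,\Pi\,\mathcal D_\Sigma h,\qquad\mathcal D_\Sigma=\nabla_\Sigma\Phi_0+\hbar\nabla_\Sigma .$$
The operator $\mathcal D_\Sigma$ is the same for both signs. Using (11), we obtain on $z=0$
$$
\begin{aligned}
\sum_\pm\big((\mathbb C\,\mathcal D_\pm V_\pm)n\big)_{\tan}
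&=\hbar\big[2\mu(\mathcal D_\Sigma q-\Pi\mathcal D_\Sigma p)+O(\varepsilon^2)(p,q)\big]\\
&=\hbar\varepsilon\big[2\mu(y_0)\big(q\,\eta-p\,\Pi(y_0)\eta\big)+O(\varepsilon)(p,q)\big].
\end{aligned}
$$
Since $\eta$ and $\Pi(y_0)\eta$ are independent, the last bracket is an invertible operator on $(p,q)$ for small $\varepsilon$. This proves (12).

In both cases the threshold $\varepsilon_0$ is uniform on $\mathcal C$ and independent of $\Phi_0$.

**Step 4: Reciprocity.** Choose $\Phi_0=\varepsilon\eta\cdot y-C|y|^2$, with $C$ so large that $\Theta_0\ge\Phi_0+|y|^2$ near $y_0$. Since $\operatorname{Re}\Phi_\pm=\Phi_0+O(z^2)$, inequality (5) gives
$$\theta-\operatorname{Re}\Phi_\pm\ge t_0+|y|^2+\tfrac12\kappa|z|$$
in a neighbourhood of $y_0$. Shrink this neighbourhood so that (7) holds there. Let $\chi$ be a cutoff supported in it and equal to $1$ near $y_0$.

Let $(v,\psi)$ be the sum, over both signs, of the approximate solutions from Step 2. Testing (3) gives
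$$\langle\hat f,\chi v\rangle=\langle\hat u,\mathcal P_1(\chi v,\chi\psi)\rangle-\gamma^{-1}\langle\hat S,\mathcal P_2(\chi v,\chi\psi)\rangle .$$
Terms containing a derivative of $\chi$ are supported where $\theta-\operatorname{Re}\Phi_\pm$ exceeds $t_0$ by a fixed amount. All other terms carry an exponentially small factor. Lemma 2.1(ii) therefore gives

$$
\langle\hat f,\chi v\rangle\preceq e^{-(t_0+c)s},\tag{14}
$$

with $c>0$ independent of the symbols.

By (12) and (7), $e_j\cdot(\mathbb C\nabla v)n=e^{s\Phi_0}(g_j+O(e^{-cs}))$ on $\Sigma$. Apply Lemma 2.1(ii) to $b$, which is supported in $\{t\ge\theta\}$. After decreasing $c$, we get
$$\sum_j\langle\hat\beta_j,\chi g_je^{s\Phi_0}\rangle\preceq e^{-(t_0+c)s}.$$
The left side is the Laplace transform of the distribution
$$t\mapsto\sum_j\int_\Sigma\chi(y)g_j(y)\,\beta_j\big(y,t+\Phi_0(y)\big)\,dy .$$
By Lemma 2.1(i), this distribution vanishes for $t<t_0+c$. The polynomials $g_j$ are arbitrary, and $c$ does not depend on them. Hence $\chi b=0$ on $\{t<t_0+c+\Phi_0(y)\}$, which is a neighbourhood of $(y_0,t_0)$. ∎

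### 3.3 Proof of Theorem 3.2

Let the onsets be $(P^{(j)},t^{(j)})$, with exponents $\sigma_j$ and profiles $\beta_0^{(j)}$. We may use the same $c_0$ for both. Assume $t_*:=t^{(1)}\le t^{(2)}$, and write $P=P^{(1)}$. Let $(u,S)$ be the solution with source $f=f^{(1)}-f^{(2)}$.

**Step 1: Localization.** In Steps 1–3 we multiply both slips by the same time cutoff, equal to $1$ up to a time slightly later than $t_*$. By causality the data still agree up to that time.

If the cutoff is early enough, it removes the second slip when $t^{(2)}>t_*$. Each remaining slip is supported in $\{|y-P^{(j)}|\le c_0(t-t_*)\}$. The spatial supports lie in a set $K\subset U$ consisting of one small closed ball or two disjoint ones.

Choose $\overline{B_\ell(P)}\subset U$ so that it contains the first ball in its interior, and misses the second if $P^{(2)}\ne P$. Corollary 2.1 gives $\theta>t_*$ on $\partial B_\ell(P)$. We claim that, for small $\kappa<1/c_0$,

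$$
\theta(x)\ge t_*+\kappa|x-P|\quad\text{in }B_\ell(P).\tag{15}
$$

Otherwise $\theta-\kappa|x-P|$ has a minimum below $t_*$ at an interior point $x_0\ne P$. Then $\theta(x_0)<t_*+|x_0-P|/c_0$, so $(x_0,\theta(x_0))\notin\operatorname{supp}f$. This contradicts Proposition 2.2.

Now take $y_0=P$ in Step 2 of the proof of Lemma 3.1, with $2\varepsilon<\kappa$. Then $|\Phi_\pm(x)|\le2\varepsilon|x-P|$ near $P$. By (15), the proof of (14) applies, with $t_0=t_*$.

We also need a scaling limit. Let a slip have its onset at $(P,t_*)$. Let $F_s$ be functions on its fault such that $|F_s(x)|\le Ce^{\kappa s|x-P|}$ and $F_s(Y(X/s))\to F(X)$ locally uniformly. Rescaling space and time and using dominated convergence gives

$$
s^{\sigma+3}e^{st_*}\langle\hat\beta,F_s\rangle\longrightarrow
\mathcal I(F):=\int_0^\infty e^{-t}t^{\sigma+2}\int_{T_P\Sigma}\beta_0(X)F(tX)\,dX\,dt.\tag{16}
$$

If $F$ is a homogeneous polynomial of degree $k$, then $\mathcal I(F)=\Gamma(\sigma+3+k)\int\beta_0F$.

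**Step 2: Hypocentre, tangent plane and rake.** Every nonzero complex vector $\xi$ with $\xi\cdot\xi=0$ has the form $\varepsilon(\eta+in')$, with $\eta,n'$ orthonormal. For small $\xi$, apply (10) on the plane through $P$ normal to $n'$, with $\Phi=\xi\cdot(x-P)$ and $h_0=1$. By (7) and (11),
$$s^{-1}\nabla v(P+X/s)\to\xi\otimes\xi\,e^{\xi\cdot X}.$$
Write $r_j,n_j$ for the slip direction and normal of the $j$-th fault at its hypocentre. Then (16) gives
$$s^{\sigma_1+2}e^{st_*}\langle\hat f^{(1)},\chi v\rangle\to2\mu(P)(\xi\cdot r_1)(\xi\cdot n_1)\,\mathcal I_1(e^{\xi\cdot X}).$$
This limit is not identically zero, since $\mathcal I_1(1)>0$.

If $(P^{(2)},t^{(2)})\ne(P,t_*)$, then $\langle\hat f^{(2)},\chi v\rangle=0$, contradicting (14). So the onsets coincide, and the same limit formula holds for $j=2$. Comparing the two limits through (14) gives $\sigma_1=\sigma_2$ and

$$
(\xi\cdot r_1)(\xi\cdot n_1)\,\mathcal I_1(e^{\xi\cdot X})=(\xi\cdot r_2)(\xi\cdot n_2)\,\mathcal I_2(e^{\xi\cdot X})\tag{17}
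$$

for all small null vectors $\xi$.

Two symmetric matrices whose quadratic forms agree on the null cone differ by a multiple of $I$. The matrices $r_j\otimes n_j+n_j\otimes r_j$ are trace free and have equal norms. The terms of degree two in (17) therefore give
$$\mathcal I_1(1)=\mathcal I_2(1),\qquad r_1\otimes n_1+n_1\otimes r_1=r_2\otimes n_2+n_2\otimes r_2 .$$
The common factor $(\xi\cdot r_1)(\xi\cdot n_1)$ is nonzero on a dense subset of the cone, so we may cancel it. The next terms of even degree show that the matrices $\int\beta_0^{(j)}X\otimes X\,dX$ differ by a multiple of $I$.

Each of these matrices is positive semidefinite with kernel $\mathbb Rn_j$. Comparing smallest eigenvalues shows that they are equal. Thus $n_1=n_2$, by the choice of orientation, and then $r_1=r_2$. The rake angles agree.

**Step 3: Shape of the fault.** Take new axes with $e_1=r_1$ and $e_3=n_1$. Use the coordinates $Y(y)+zn^{(1)}$ attached to $\Sigma^{(1)}$. Near $P$, the surface $\Sigma^{(2)}$ is a graph $z=G(y)$. Suppose that $G\not\equiv0$. Then
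$$G=G_k+O(|y|^{k+1}),$$
with $G_k$ a nonzero homogeneous polynomial of degree $k\ge2$.

We construct a test function that does not see the first slip. Let $\eta$ be close to $e_1$, put $\xi=\varepsilon\eta$ (now real), and take $\Phi_0=\xi\cdot y$. This $\eta$ is visible for case (A), because $mn=\mu r$. In the notation of (13), choose
$$h_0^-=1,\qquad h_0^+=-\mathcal M_+^{-1}\mathcal M_-1 .$$
The resulting $v$ satisfies $r^{(1)}\cdot(\mathbb C\nabla v)n^{(1)}=e^{s\Phi_0}O(e^{-cs})$ on $\Sigma^{(1)}$. Lemma 2.1(ii) and (14) then give

$$
\langle\hat f^{(2)},\chi v\rangle\preceq e^{-(t_*+c)s}.\tag{18}
$$

By (11), at order $\hbar^0$ the operator $\mathcal M_\pm$ is multiplication by a function whose value at $P$ is $\pm2i\mu\varepsilon^2\eta_1$. So the leading coefficient of $h_0^+$ equals $1$ at $P$. It follows that, locally uniformly with all derivatives,
$$v(P+X/s)\to\nabla h_\infty(X),\qquad h_\infty=2e^{\xi_1X_1+\xi_2X_2}\cos(|\xi|X_3).$$

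Compare the points $x'=Y(y)\in\Sigma^{(1)}$ and $x=x'+G(y)n^{(1)}(x')\in\Sigma^{(2)}$. We have
$$
\begin{aligned}
n^{(2)}(x)-n^{(1)}(x')&=-\nabla G_k+O(|y|^k),\\
r^{(2)}(x)-r^{(1)}(x')&=(\partial_1G_k)\,e_3+O(|y|^{k-1})\,e_2+O(|y|^k).
\end{aligned}
$$
For the second formula, equality of the rake angles shows that the difference is $O(|y|^{k-1})$. Its first and third components then follow from $|r|=1$ and $r\cdot n=0$.

Let $E_s$ be the symmetric part of $s^{-1}\nabla v$. The quantity $r^{(1)}\cdot E_s(x')n^{(1)}$ is $e^{s\Phi_0}O(e^{-cs})$. Subtract it from $r^{(2)}\cdot E_s(x)n^{(2)}$ and put $y=X/s$. Since $\partial_2\partial_3h_\infty=0$ on $X_3=0$, Taylor's formula gives
$$
\begin{aligned}
s^{k-1}\,r^{(2)}\cdot E_s(x)n^{(2)}\ \to\ &\Big(G_k\,\partial_1\partial_3^2h_\infty+\partial_1G_k\,\partial_3^2h_\infty-\sum_{a=1}^2\partial_aG_k\,\partial_1\partial_ah_\infty\Big)\Big|_{X_3=0}\\
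&=-2\,\mathcal Ge^{\xi\cdot X},
\end{aligned}
$$
where $\mathcal G$ is the planar operator
$$\mathcal G=G_k\,\partial_1\Delta+(\partial_1G_k)\Delta+\nabla G_k\cdot\nabla\partial_1 .$$
The same expansion bounds the left side by $C(1+|X|)^ke^{2\varepsilon|X|}$, so (16) applies. With (18), it yields
$$\mathcal I_2(\mathcal Ge^{\xi\cdot X})=0$$
for $\xi$ in a nonempty open subset of the disc $|\xi|<1/c_0$.

The left side is analytic in that disc, so all its derivatives vanish at $\xi=0$. The operator $\mathcal G$ maps monomials to homogeneous polynomials. Hence $\int\beta_0^{(2)}\mathcal GF=0$ for every polynomial $F$. Since $\beta_0^{(2)}$ has compact support, this means
$$\mathcal G^\top\beta_0^{(2)}=0 .$$

Choose $a>0$ so that $G_k$ has no zero in the sector $\{0<X_2<aX_1\}$. The support of $\beta_0^{(2)}$ meets this sector. Maximize $X_2(aX_1-X_2)$ over the part of the support in the closed sector. The maximum is positive, so it is attained at a point $X^*$ of the open sector.

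The conormal $\xi^*$ of the level curve at $X^*$ has $\xi_1^*=aX_2^*\ne0$. The principal symbol of $\mathcal G^\top$ there is a nonzero multiple of $G_k(X^*)\xi_1^*|\xi^*|^2$, which does not vanish. Holmgren's theorem gives $X^*\notin\operatorname{supp}\beta_0^{(2)}$, a contradiction. Therefore $G\equiv0$.

**Step 4: Slip history.** Return to the original slips. The two graph functions agree on an open set, hence on the convex intersection of their domains. The union of the domains is open and star-shaped. So $\Sigma^{(1)}\cup\Sigma^{(2)}$ is a fault, and it carries a single analytic slip direction $r$. Theorem 3.1(A) gives $b^{(1)}=b^{(2)}$ for $t<T$. ∎

### 3.4 Proof of Corollary 3.1

Fix $x\in B$ and $F\in C_c^\infty((-\infty,T);\mathbb R^3)$. Let $k_{x,F}(y,\tau)$ be the value of $\int F\cdot\nabla S(x,t)\,dt$ when $\partial_t\beta$ is the Dirac mass at $(y,\tau)\in K\times[0,T]$. By Theorem 2.1, this kernel is continuous and vanishes at $\tau=T$. When $\partial_t\beta$ is any finite signed measure, the value is $\int k_{x,F}\,d(\partial_t\beta)$.

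Suppose a measure on $K\times[0,T)$ annihilates all these kernels. The corresponding slip has zero data for $t<T$, so the measure vanishes by Theorem 3.1. By the Hahn–Banach and Riesz theorems, the kernels span a dense subspace of $C_0(K\times[0,T))$.

Take a continuous $w:[0,T]\to[0,1]$ with $w=1$ on $[0,T']$ and $w(T)=0$. Approximate $\mu_r(y)w(\tau)$ by a finite sum of kernels, with uniform error at most $\varepsilon\min_K\mu_r$. Integrating against the nonnegative measure $\partial_t\beta$ gives both inequalities. ∎

## 4 Concluding remarks

Under the hypotheses above, the gravity record up to any instant determines the rupture up to that instant. Causality allows nothing better. The data enter the uniqueness proofs only through the vanishing of $S$ outside the Earth, so both theorems also hold for records of the gravity gradient $\nabla^2S$.

Several questions remain open here. The fault is buried in a region where the medium is analytic, which excludes faults that reach the surface or meet a material discontinuity. We do not know whether smooth coefficients would suffice. Fluid regions are not included in (H1). Our data are values of the gravity field, whereas a seismometer also records the induced ground acceleration. Finally, we prove no stability estimate for the slip itself, and the norms of the filters in Corollary 3.1 are not explicit.

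## A Energy estimates

### A.1 Proof of Proposition 2.1

By Theorem 2.1, $\chi^2\hat u\in H^1(\Omega)$, so we may use it as a test function in (3). The source and the Coriolis term contribute nothing. The symmetry of $\mathbb A$ gives
$$\mathbb A\nabla\hat u\cdot\nabla(\chi^2\hat u)=\mathbb A\nabla(\chi\hat u)\cdot\nabla(\chi\hat u)-\mathbb A(\hat u\otimes\nabla\chi)\cdot(\hat u\otimes\nabla\chi).$$
Using (H1), we obtain
$$(\rho_0s^2-C)\|\chi\hat u\|^2\le C\|\,|\nabla\chi|\,\hat u\|^2+C\|\chi\nabla\hat S\|\,\|\chi\hat u\|.$$
Young's inequality gives (4). ∎

### A.2 Proof of Corollary 2.1

In the unbounded component of $\mathbb R^3\setminus\overline\Omega$, the potential is harmonic in $x$ and decays at infinity. So it vanishes there for $t<T$, which is the first assertion.

For the second, we prove the following claim: if $\overline{B_{2\ell}(a)}\cap K=\emptyset$ and $\theta>t_*$ on $\overline{B_{\ell/2}(a)}$, then $\theta>t_*$ on $B_{3\ell/2}(a)$.

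We use the Carleman estimate of Imanuvilov and Puel [13] in this form. Let $\phi=\exp(\lambda_1(4\ell^2-|x-a|^2))$, with $\lambda_1$ large and fixed. Let $w\in H^1$ have compact support in $\{\ell/4<|x-a|<2\ell\}$, and suppose $\Delta w=F_0+\operatorname{div}F$ with $F_0,F\in L^2$. Then, for large $\tau$,

$$
\|e^{\tau\phi}\nabla w\|+\tau\|e^{\tau\phi}w\|\le C\big(\|e^{\tau\phi}F_0\|+\tau^{1/2}\|e^{\tau\phi}F\|\big).\tag{19}
$$

Let $\chi$ be a cutoff in this annulus, equal to $1$ for $\ell/2\le|x-a|\le7\ell/4$. Put
$$\tau=\varepsilon s,\qquad J=\big\|e^{\tau\phi}(|\hat u|+|\hat S|+|\nabla\hat S|)\big\|_{L^2(\operatorname{supp}\nabla\chi)}.$$
By (3),
$$\Delta(\chi\hat S)=-\gamma\operatorname{div}(\chi\rho\hat u)+\gamma\rho\,\hat u\cdot\nabla\chi+2\nabla\chi\cdot\nabla\hat S+\hat S\Delta\chi .$$
Hence (19) gives
$$\|e^{\tau\phi}\nabla(\chi\hat S)\|+\|e^{\tau\phi}\chi\hat S\|\le C\big(\tau^{1/2}\|e^{\tau\phi}\chi\hat u\|+J\big).$$

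Next apply (4) to $\chi e^{\tau\phi}$. For small fixed $\varepsilon$, the term containing $\tau\nabla\phi$ is absorbed by the left side, and
$$\|e^{\tau\phi}\chi\hat u\|\le C\big(J/s+s^{-2}\|e^{\tau\phi}\nabla(\chi\hat S)\|\big).$$
Since $\tau^{1/2}s^{-2}\to0$, the two inequalities combine to give
$$\|e^{\tau\phi}\chi\hat u\|+\|e^{\tau\phi}\chi\hat S\|\le CJ .$$

By lower semicontinuity, $\theta>t_*+d_1$ near $\overline{B_{\ell/2}(a)}$ for some $d_1>0$. Regard $\phi$ as a decreasing function of $|x-a|$, and require also that $\varepsilon\phi(0)<d_1$. We estimate the inner and outer parts of $J$ by Lemma 2.1(i). On $\{\ell/2<|x-a|<3\ell/2\}$ this yields
$$\|\hat u\|+\|\hat S\|\preceq e^{-(t_*+c)s},\qquad c=\min\big\{d_1-\varepsilon\phi(0),\ \varepsilon\big(\phi(3\ell/2)-\phi(7\ell/4)\big)\big\}>0 .$$
Lemma 2.1(i) now proves the claim.

The set $\mathcal O=\{x\notin K:\theta(x)>t_*\}$ is open and contains $B$. Suppose it is not all of the connected set $\mathbb R^3\setminus K$. Then it has a boundary point $x_1\notin K$. Take $a\in\mathcal O$ close to $x_1$, and let $\ell=\operatorname{dist}(a,\mathbb R^3\setminus\mathcal O)$. The claim gives $B_{3\ell/2}(a)\subset\mathcal O$, which contradicts the choice of $\ell$. ∎
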